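# Local and nonlocal discrete complex modified Korteweg–de Vries equations with general initial data and their continuum limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local and nonlocal discrete complex modified Korteweg–de Vries equations of Hu, Shen and Zhao are solved for general initial data, and their full continuum limit is proved. In the local case, the lattice solutions are global and converge in $L^2$ for all $L^2$ data. In the nonlocal case, and for the unreduced discrete Ablowitz–Kaup–Newell–Segur equations, they exist and converge in $H^{1/4}$ on every compact time interval on which the continuous $H^{1/4}$ solution exists. The exponent $1/4$ cannot be lowered. The limits require no smallness or spectral assumption and no Courant-type relation between the lattice parameters.

## 1. Introduction

Nonlocal integrable equations were introduced by Ablowitz and Musslimani [1, 2] as reductions of the Ablowitz–Kaup–Newell–Segur (AKNS) hierarchy [3]. Its third-order member is

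$$U_t=U_{xxx}+24UVU_x,\qquad V_t=V_{xxx}+24UVV_x. \tag{1.1}$$

Write $F_\sigma(x,t)=F(\sigma x,\sigma t)$ and let $\sigma,\delta=\pm1$. The constraint $V=\delta U^*_\sigma$ gives the local ($\sigma=1$) and nonlocal ($\sigma=-1$) complex modified Korteweg–de Vries (cmKdV) equations. Their soliton solutions are well known; see, for example, [4].

Starting from the discrete AKNS equation of Zhao and Shi [5], Hu, Shen and Zhao [6] obtained two fully discrete cmKdV equations. With $\widetilde u=u(n+1,m)$ and $\widehat u=u(n,m+1)$, they read

$$A(\widehat{\widetilde u}-u)=B(\widehat u-\widetilde u),\qquad (A,B)=(\alpha-\beta,\ \alpha+\widetilde\beta)\ \text{ or }\ (\widehat\alpha-\widetilde\beta,\ \widehat\alpha+\beta), \tag{1.2}$$

where $v=\delta u^*_\sigma$ and

$$\alpha^2=p^2-(u+\widetilde u)(v+\widetilde v),\qquad \beta^2=q^2-(u+\widehat u)(v+\widehat v).$$

They constructed soliton and Jordan-block solutions by the Cauchy matrix method, and derived the continuum limits by expanding the plane-wave factors and the equations. Exact solutions of other nonlocal lattices are given in [7, 8]. Such solutions depend on finitely many parameters. They leave open whether (1.2) can be solved for a general initial row, and whether the solution approaches that of (1.1).

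Convergence theorems are known for several local models. Bobenko, Matthes and Suris [9] treated Goursat problems for discrete hyperbolic systems. Amorim and Figueira [10] treated a stabilized difference scheme for real mKdV with $L^2$ data, and Koch and Liu [11] the KdV limit of the Fermi–Pasta–Ulam system. The closest result is due to Killip, Ouyang, Vişan and Wu [12]: for $H^1$ data, the semi-discrete Ablowitz–Ladik system converges to the local cmKdV equation in $H^s$, $s<1$. That proof rests on conservation laws which control Sobolev norms. In the nonlocal case these laws have no sign and solutions can blow up. We know of no earlier convergence theorem for general data in that case.

In this paper we let $p,q\to\infty$ in any manner with $p\ne q$, and put

$$x=\frac np+\frac mq,\qquad t=m\tau,\qquad \tau=\frac1{12q}\Big(\frac1{q^2}-\frac1{p^2}\Big). \tag{1.3}$$

Letting $p\to\infty$ first recovers the variables of [6]. For both signs of $\delta$ we prove the following.

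- The local equations have global solutions, which converge for all $L^2$ data (Theorems 1 and 2).
- The nonlocal and unreduced equations have solutions which converge in $H^{1/4}$ for as long as the continuous solution exists (Theorem 3). This includes the real nonlocal reduction, which the method of [6] does not reach.
- The nonlocal limit fails for data converging only in $H^s$, $s<1/4$ (Theorem 4).

Several ingredients come from earlier work. The Lax matrices are the classical Darboux matrices of the AKNS problem (cf. [13]). Band-limited interpolation and the strategy of compactness plus uniqueness follow [12]. The separate control of high frequencies and of spatial infinity follows [14]. Covering the spectrum by a holomorphic transfer matrix is an idea of Zhou [15] and of Bilman and Miller [16]. The main new step is the contour identity (4.3), which yields compactness without a definite conservation law.

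Section 2 develops the transfer matrix for the discrete AKNS equations. Section 3 treats the reductions, Section 4 the continuum limits, and Section 5 concludes.

## 2. Transfer matrix approach for the discrete AKNS equations

### 2.1. Some notations

Throughout, $p\neq q$, $r=\min(p,q)\ge1$ and $J=\mathrm{Diag}(1,-1)$. The symbol $\lesssim$ hides an absolute constant. For a sequence $F(n)$ put

$$\|F\|_1=p^{-1}\sum_n|F|,\qquad \|F\|^2=p^{-1}\sum_n|F|^2,\qquad \|F\|_\infty=\sup_n|F|\le\sqrt p\,\|F\|.$$

Let $\mathbf u=(u,v)$. We identify the row $\mathbf u^m=\mathbf u(\cdot,m)$ with the $L^2(\mathbb R)$ function that has frequencies $|\zeta|\le\pi p$ and takes the value $\mathbf u(n,m)$ at $x=n/p+m/q$. By the sampling theorem this is an isometry. It defines Sobolev norms and Fourier multipliers on rows.

For $k\in\mathbb C$ write $\eta=|\operatorname{Re}k|$ and $\xi=\operatorname{Im}k$. Let $SF=\widetilde F$ and, for $\eta>0$,

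$$G_k=\big(p+k-(p-k)S\big)^{-1}.$$

This is a geometric series in $S$ or in $S^{-1}$. As a convolution for the measure $p^{-1}\sum_n$, its kernel has supremum at most $1$ and norm $(4\eta)^{-1/2}$. Hence

$$\|G_kF\|_\infty\le\|F\|_1,\qquad \|G_kF\|_\infty\le\eta^{-1/2}\|F\|,\qquad \|G_kF\|\le\eta^{-1/2}\|F\|_1. \tag{2.1}$$

The symbol of $G_k(1+S)$ is $(k-ip\tan(\zeta/2p))^{-1}$. We let $\Xi$ be the self-adjoint multiplier with symbol $p\tan(\zeta/2p)$ on $u$ and $-p\tan(\zeta/2p)$ on $v$. Note that $|\zeta|\le2|\Xi|$, and that $|\zeta|$ is comparable to $\min(|\Xi|,p)$.

Finally, set

$$f=u+\widetilde u,\quad g=v+\widetilde v,\quad y=u+\widehat u,\quad z=v+\widehat v,\quad a=\alpha-p.$$

The roots $\alpha,\beta$ are always required to have positive real part. Then $|a|\le\min(|fg|/p,|fg|^{1/2})$, so $\|\mathbf u\|\le R$ implies

$$\|a\|_1\lesssim R^2/p,\qquad\|a\|\lesssim R^2p^{-1/2},\qquad\|a\|_\infty\lesssim R^2. \tag{2.2}$$

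### 2.2. The discrete AKNS equations

The four discrete AKNS systems of [6] consist of (1.2) for $u$ and (1.2) for $v$, with either choice of $(A,B)$ in each. Introduce

$$L=kJ+\begin{pmatrix}\alpha&f\\-g&\alpha\end{pmatrix},\qquad M=kJ+\begin{pmatrix}\beta&y\\-z&\beta\end{pmatrix},$$

whose determinants are $p^2-k^2$ and $q^2-k^2$, and consider

$$\widehat LM=\widetilde ML. \tag{2.3}$$

The coefficient of $k$ gives $\alpha+\widetilde\beta=\widehat\alpha+\beta$, so the two choices of $(A,B)$ agree. The off-diagonal entries of the constant term are then (1.2) for $u$ and $v$. Thus (2.3) implies all four systems.

**Proposition 1 (One time step).** *There is an absolute constant $c_0>0$ with the following property. If a row satisfies $\|\mathbf u\|\le R$ with $R^2\le c_0r$, there is a next row $\widehat{\mathbf u}$ such that (2.3) holds and*

$$\|\widehat{\mathbf u}\|\lesssim R,\qquad\|\widehat{\mathbf u}-\mathcal S\mathbf u\|_{H^{1/4}}\lesssim R^3r^{-3/4}, \tag{2.4}$$

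*where $\mathcal S$ is a Fourier multiplier of modulus one. Any next row of norm at most $R$ that solves one of the four systems equals $\widehat{\mathbf u}$. The same statements hold for the preceding row.*

*Proof.* *Existence.* The matrix $L(q)$ maps $(w,1)^T$ to a multiple of $(\widetilde w,1)^T$ when

$$w=-G_q\big[f+gw\widetilde w-a(\widetilde w-w)\big].$$

Use the norm $\|w\|_\infty+\sqrt q\,\|w\|$. In this norm $G_qf$ has size at most $3Rq^{-1/2}$, and $G_qF$ has size at most $2\|F\|_1$. By (2.2), the right side is a contraction of the ball of radius $6Rq^{-1/2}$, with Lipschitz constant $O(R^2/r)$.

Let $w_1$ be the fixed point, and let $w_2$ be the one obtained with $(f,g)$ replaced by $(-g,-f)$. Then $L(-q)$ maps $(1,w_2)^T$ to a multiple of $(1,\widetilde w_2)^T$. Define $\widehat{\mathbf u}$ and $\beta$ by

$$y=\frac{-2qw_1}{1-w_1w_2},\qquad z=\frac{2qw_2}{1-w_1w_2},\qquad\beta=q\,\frac{1+w_1w_2}{1-w_1w_2}.$$

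Then $\beta^2+yz=q^2$, $\|\widehat{\mathbf u}\|\lesssim R$, $|y|+|z|\lesssim R\sqrt q$ and $|\beta-q|\lesssim R^2$.

The kernels of $M(q)$ and $M(-q)$ are spanned by $(w_1,1)^T$ and $(1,w_2)^T$. Hence $\widetilde ML\operatorname{adj}M$ vanishes at $k=\pm q$. So $\widetilde MLM^{-1}$ has no poles, and it equals $kJ+X$ with $X$ independent of $k$. Its determinant is $p^2-k^2$, which gives $X_{11}=X_{22}$ and $\det X=p^2$. The coefficient of $k$ in $(kJ+X)M=\widetilde ML$ gives

$$X_{12}=\widehat f,\qquad X_{21}=-\widehat g,\qquad X_{11}=\alpha+\widetilde\beta-\beta=p+O(R^2).$$

Thus $kJ+X=\widehat L$, which proves (2.3).

Each of the four systems can be written as

$$\widehat{\mathbf u}=\mathcal S\mathbf u+G_q\mathcal N,\qquad\mathcal S=G_q\big((p+q)S-(p-q)\big). \tag{2.5}$$

Here each term of $\mathcal N$ is, up to sign, one of $\alpha-p$, $\widehat\alpha-p$, $\beta-q$, $\widetilde\beta-q$ times a corner value of $u$ or $v$. For our solution $\|\mathcal N\|\lesssim R^3$. The symbol of $G_q$ is $O((r+|\zeta|)^{-1})$, and (2.4) follows.

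*Uniqueness.* Let $\widehat{\mathbf u}+\mathbf e$ be another next row of norm at most $R$, with roots $\widehat\alpha',\beta'$. Then $|\widehat\alpha'-\widehat\alpha|\lesssim Rp^{-1/2}(|\mathbf e|+|\widetilde{\mathbf e}|)$. So the $\alpha$-terms of $\mathcal N$ change by $O(R^2\|\mathbf e\|)$ in $\|\cdot\|$.

Since $\operatorname{Re}\beta'>0$ and $|\beta-q|\le q/4$,

$$|\beta'-\beta|\,(q+|\beta'-\beta|)\lesssim|\beta'^2-\beta^2|\lesssim|\mathbf e|(q+|\mathbf e|).$$

Hence $|\beta'-\beta|\lesssim|\mathbf e|$. Also $|\beta-q|\le|yz|^{1/2}$, so the $\beta$-terms change by $O(R\|\mathbf e\|)$ in $\|\cdot\|_1$. Now (2.1) and (2.5) give $\|\mathbf e\|\lesssim(R^2/r+Rq^{-1/2})\|\mathbf e\|$, and $\mathbf e=0$.

*The preceding row.* The reflection $(n,m)\mapsto(-n,-m)$ exchanges the two choices of $(A,B)$. It also preserves (2.3), as one sees by taking adjugates and using $\operatorname{adj}L(k)=JL(-k)J$ and the same identity for $M$. ∎

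We call a solution on an interval of rows containing $m=0$ *admissible* if $\|\mathbf u^m\|^2\le c_0r$ on each row. Any family of solutions that is bounded in $L^2$ is admissible once $p,q$ are large.

**Remark 1.** By Proposition 1, an admissible solution is determined by $\mathbf u^0$ and satisfies (2.3). In particular, the "proper" and "unproper" systems of [6] have the same admissible solutions.

**Proposition 2 (Conservation law).** *For an admissible solution, the quantity*

$$\mathcal M=p^{-2}\sum_n\Big[\alpha(uv+\widetilde u\widetilde v)+\tfrac13(\alpha-p)^2(\alpha+2p)\Big]$$

*is independent of $m$.*

*Proof.* Put $\rho=uv$. Let $\Sigma_u,\Sigma_v$ be the sums of $u,v$ over the four corners of a square, and let $\Delta=(\widehat{\widetilde u}-u)\Sigma_v+(\widehat{\widetilde v}-v)\Sigma_u$. The definitions of the roots and the identity $\alpha-\widehat\alpha=\beta-\widetilde\beta$ give

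$$\Delta=\alpha^2-\widehat\alpha^2+\beta^2-\widetilde\beta^2=2B(\beta-\widetilde\beta).$$

Using (1.2) for $u$ and $v$, we obtain

$$A(\widehat{\widetilde\rho}-\rho)+B(\widehat\rho-\widetilde\rho)=\tfrac12A\Delta=AB(\beta-\widetilde\beta)=\tfrac13(\alpha^3+\widetilde\beta^3-\widehat\alpha^3-\beta^3).$$

This says that $\widehat{\mathcal P}-\mathcal P=\widetilde{\mathcal Q}-\mathcal Q$ for $\mathcal P=\alpha(\rho+\widetilde\rho)+\alpha^3/3$ and $\mathcal Q=\beta(\rho+\widehat\rho)+\beta^3/3$. Subtract $p^2(\widehat\alpha-\alpha)=p^2(\widetilde\beta-\beta)$ and sum over $n$. ∎

**Remark 2.** This law was suggested by Adler's integral for polygon recutting, which Tabachnikov and Tsukerman [17] proved to be invariant under the discrete bicycle transformation.

### 2.3. Jost matrices and the transfer matrix

Write $L=\Lambda+aI+W$, where $\Lambda=pI+kJ$ and $W$ is off-diagonal. A superscript $o$ denotes the off-diagonal part of a matrix. We identify it with the pair of its $12$ and $21$ entries. The square-summable off-diagonal solution of $\widetilde Z\Lambda-\Lambda Z=W$ is

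$$Z=-(k-i\Xi)^{-1}\mathbf u. \tag{2.6}$$

For $0<\eta\le p/2$, a *Jost matrix* of a row is a solution of $L\mu=\widetilde\mu\Lambda$ that is bounded on $\mathbb Z$ and tends to $I$ as $n\to+\infty$. Its determinant is $1$. It is unique: for two such matrices, $\mu_1^{-1}\mu_2=\Lambda^nC\Lambda^{-n}$ is bounded, so $C$ is diagonal and then $C=I$.

**Proposition 3 (Jost matrix).** *Let $\mathbf u=\mathbf u_1+\mathbf u_2$, with all three norms at most $R$, and let $W_1,W_2,Z_1,Z_2$ be the corresponding parts of $W$ and $Z$. Suppose that $0<\eta\le p/2$ and*

$$\eta^{-1/2}\|\mathbf u_2\|+R^2(p\eta)^{-1/2}+R\|Z_1\|+(1+R\eta^{-1/2})\|Z_1\|_\infty\le\epsilon, \tag{2.7}$$

*where $\epsilon$ is below a small absolute constant. Then the Jost matrix exists, and*

$$\|\mu-I\|_\infty\lesssim\epsilon,\qquad\|\mu^o-Z\|\lesssim\epsilon\|Z\|+(1+R\eta^{-1/2})\|Z_1\|. \tag{2.8}$$

*Proof.* We use two transformations of Harris–Lutz type [18]. By (2.1) and (2.6), $\|Z_2\|_\infty\lesssim\epsilon$ and $\|Z_2\|\le\epsilon\eta^{-1/2}$. Put $P=(I+Z_1)(I+Z_2)$. Multiplying out gives $LP=\widetilde P(\Lambda+E)$, where

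$$E=\widetilde P^{-1}\big[aP+(I+\widetilde Z_1)W_2Z_2+(WZ_1-\widetilde Z_1W_2)(I+Z_2)\big].$$

Let $d=|a|+|W_2||Z_2|$ and $b=(|W_1|+|W_2|)(|Z_1|+|\widetilde Z_1|)$. The matrix $aI+W_2Z_2$ is diagonal, and $|a|\lesssim|W|$. Therefore

$$|E|\lesssim d+b,\qquad|E^o|\lesssim d\,(|Z_2|+|\widetilde Z_2|)+b.$$

By (2.2) and (2.7),

$$\|d+b\|_1+\eta^{-1/2}\|d+b\|\lesssim\epsilon,\qquad\|b\|_1\lesssim R\|Z_1\|.$$

The substitution $\mu=P\chi$ leads to $\widetilde\chi\Lambda-\Lambda\chi=E\chi$. We solve this in the form

$$\chi_{ll}(n)=1-\frac1{\Lambda_{ll}}\sum_{n'\ge n}(E\chi)_{ll}(n'),\qquad\chi_{12}=-G_k(E\chi)_{12},\qquad\chi_{21}=-G_{-k}(E\chi)_{21}.$$

By (2.1), this is a contraction on bounded sequences, and $\|\chi-I\|_\infty\lesssim\epsilon$. Moreover $\chi^o$ is square-summable, so $\mu\to I$ as $n\to+\infty$.

Let $K$ be the sum of the moduli of the kernels of $G_{\pm k}$. Since $P^o=Z$, we have the pointwise bounds

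$$|\chi^o|\lesssim K*\big[(d+b)|\chi^o|+d(|Z_2|+|\widetilde Z_2|)+b\big],\qquad|\mu^o-Z|\lesssim\epsilon|Z|+|\chi^o|. \tag{2.9}$$

The first gives $\|\chi^o\|\lesssim\epsilon\|\chi^o\|+\epsilon\|Z_2\|+R\eta^{-1/2}\|Z_1\|$. Absorbing the first term and using the second bound proves (2.8). ∎

From now on $R\ge1$ and $\kappa=(R/\epsilon_*)^2$, where $\epsilon_*$ is a sufficiently small absolute constant.

**Remark 3.** For $\kappa\le\eta\le p/2$, Proposition 3 applies to every row of norm at most $R$, with $\mathbf u_1=0$ and $\epsilon=2R\eta^{-1/2}$. The Neumann series shows that $\mu$ is holomorphic in $k$ there.

Consider an admissible solution on the rows between $0$ and $m$, with $t=m\tau\in[-T,T]$ and $\|\mathbf u^0\|,\|\mathbf u^m\|\le R$. Assume $r\ge2\kappa$. Given $\xi_0\in\mathbb R$, choose an integer $\nu$ with

$$\Big|\frac\nu p+\frac mq-\frac{12t\xi_0^2}{1+\xi_0^2/q^2}\Big|\le\frac1p. \tag{2.10}$$

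This choice follows the group velocity of waves with $\Xi=\xi_0$. Unprimed quantities will be taken at $(n,0)$ and primed ones at $(n+\nu,m)$.

Let $D(n,k)$ be the ordered product of the matrices $L^{\pm1},M^{\pm1}$ along a path from the first point to the second. Define

$$H=D\,(pI+kJ)^{-\nu}(qI+kJ)^{-m},\qquad\varphi=\nu\operatorname{artanh}\frac kp+m\operatorname{artanh}\frac kq.$$

**Proposition 4 (Transfer matrix).** *The matrix $H$ is holomorphic for $\eta<r$. For $0<\eta\le r/2$, wherever both Jost matrices exist,*

$$H=\mu'e^{\varphi J}\mu^{-1}e^{-\varphi J}. \tag{2.11}$$

*Furthermore,*

$$|\operatorname{Re}\varphi|\lesssim\eta\Big(1+\frac{T|k^2+\xi_0^2|}{1+\xi^2/p^2}\Big)\qquad(\eta\le r/2), \tag{2.12}$$

$$\|H\|_\infty+\|H^o\|\le\exp\big(C_{R,T}(1+\xi^2+\xi_0^2)\big)\qquad(\eta\le\kappa). \tag{2.13}$$

*Proof.* The matrix $H$ is rational in $k$, is bounded at infinity, and has poles only at $\pm p,\pm q$. By (2.3), $L'D=\widetilde DL$. As $n\to\pm\infty$, $D$ tends to $D_0=(pI+kJ)^\nu(qI+kJ)^m$. Thus $D\mu D_0^{-1}$ is the Jost matrix $\mu'$, which is (2.11).

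By (1.3) and (2.10),

$$\frac{d\varphi}{dk}=\frac{12t(k^2+\xi_0^2)}{(1+\xi_0^2/q^2)(1-k^2/p^2)(1-k^2/q^2)}+O(1/p). \tag{2.14}$$

For $\eta\le r/2$ we have $|1-k^2/p^2|\ge\frac34+\xi^2/p^2$ and $|1-k^2/q^2|\ge\frac34$. Integrating horizontally from the imaginary axis, where $\operatorname{Re}\varphi=0$, gives (2.12).

On the lines $\eta=\kappa$, (2.13) follows from (2.11), (2.12) and Remark 3. To extend it to the strip, apply the maximum principle to $e^{Ck^2}H$ and $e^{Ck^2}H^o$, first restricted to finitely many $n$. ∎

The entries of (2.11) are $H_{12}=\mu'_{12}\mu_{11}-e^{2\varphi}\mu'_{11}\mu_{12}$ and $H_{21}=\mu'_{21}\mu_{22}-e^{-2\varphi}\mu'_{22}\mu_{21}$. So if both rows satisfy (2.7), then pointwise

$$|H^o-\mu'^o|\lesssim\epsilon|\mu'^o|+e^{2|\operatorname{Re}\varphi|}|\mu^o|. \tag{2.15}$$

The exponential multiplies only the term from the initial row. This will allow us to absorb the term from the final row.

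## 3. Local and nonlocal reductions of the discrete AKNS equations

Suppose that $u$ solves (1.2) with $v=\delta u_\sigma^*$ on a strip $|m|\le m_0$. Conjugating the equation, and reflecting it if $\sigma=-1$, shows that $v$ solves one of the equations (1.2). Hence $(u,v)$ solves one of the four systems, and Section 2 applies.

**Theorem 1.** *Let $\sigma,\delta=\pm1$.*

(i) *If an admissible solution on $|m|\le m_0$ satisfies $v=\delta u^*_\sigma$, or $v=\delta u_\sigma$, on the row $m=0$, then it does so on every row. The two discrete cmKdV equations (1.2) have the same admissible solutions, and each is determined by $u^0$.*

(ii) *There is an absolute constant $c_1>0$ such that, whenever $\|u^0\|^2\le c_1r$, the local equations have an admissible solution on all of $\mathbb Z^2$. It satisfies*

$$\big|\|u^m\|^2-\|u^0\|^2\big|\lesssim\|u^0\|^4/p\qquad(m\in\mathbb Z). \tag{3.1}$$

*Proof.* The maps $(u,v)\mapsto\delta(v^*_\sigma,u^*_\sigma)$ and $(u,v)\mapsto\delta(v_\sigma,u_\sigma)$ preserve the class of admissible solutions. So (i) follows from Remark 1.

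For (ii), put $R_0=\|\mathbf u^0\|$. When $v=\delta u^*$, (2.2) gives $\mathcal M=\delta\|\mathbf u\|^2+O(\|\mathbf u\|^4/p)$. Suppose that the rows $0,\dots,m$ have norm at most $2R_0$. Proposition 1 gives a next row of norm $O(R_0)$, which is admissible if $c_1$ is small. By (i) and Proposition 2,

$$\big|\|\mathbf u^{m+1}\|^2-R_0^2\big|\le CR_0^4/p\le R_0^2.$$

This closes the induction. Negative $m$ is treated in the same way. ∎

## 4. Continuum limits of the local and nonlocal discrete cmKdV equations

Fix any sequences $p_j\ne q_j$ with $\min(p_j,q_j)\to\infty$. Then $\tau_j\to0$.

As is customary at low regularity, a *solution* of (1.1) on $[-T,T]$ means a function $\mathbf U=(U,V)\in C([-T,T];L^2)$ that is the limit, in this space, of classical solutions in $C([-T,T];H^\infty)$. The initial rows $\mathbf u_j^0$ below may be any approximations of $\mathbf U(0)$, for example its truncations to $|\zeta|\le\pi p_j$.

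Propositions 5–7 concern the following situation.

> **(S)** $\mathbf U$ is a solution on $[-T,T]$ with $\sup_t\|\mathbf U(t)\|<R$. For each $j$, $\mathbf u_j$ is an admissible solution on the rows between $0$ and $m_j$, where $|m_j\tau_j|\le T$ and $m_j\tau_j\to t$. The rows $\mathbf u_j^0$ and $\mathbf u_j':=\mathbf u_j^{m_j}$ have norm at most $R$, and $\mathbf u_j^0\to\mathbf U(0)$ in $L^2$.

### 4.1. Weak continuum limit

**Proposition 5 (Weak convergence).** *In situation (S), $\mathbf u_j'\rightharpoonup\mathbf U(t)$ weakly in $L^2$.*

*Proof.* To a pair $(U,V)$ associate $Q=\begin{pmatrix}0&2U\\-2V&0\end{pmatrix}$. Say that $Q\in L^2$ is *connected* to $Q'\in L^2$ if there are matrices $\mu(x,k),\mu'(x,k)$ of determinant one, holomorphic for $\eta>\kappa$, with two properties. First,

$$\mu_x=k[J,\mu]+Q\mu,\qquad|\mu-I|\lesssim R\eta^{-1/2}, \tag{4.1}$$

and likewise for $\mu',Q'$. Second, for each $x$ the matrix

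$$H=\mu'e^{4k^3tJ}\mu^{-1}e^{-4k^3tJ} \tag{4.2}$$

extends to an entire function of $k$, with $|H|\le e^{C(1+\xi^2)}$ for $\eta\le\kappa$.

*Step 1: $Q$ is connected to at most one $Q'$.* Take two connections. The matrix $\mu_1^{-1}\mu_2=e^{kxJ}C(k)e^{-kxJ}$ is bounded in $x$, so it equals $C(k)$ and is diagonal. Hence

$$H_1H_2^{-1}=\mu_1'C\mu_2'^{-1}=I+O(R\eta^{-1/2})\qquad(\eta>\kappa).$$

By the Phragmén–Lindelöf principle, this entire function is also bounded for $\eta\le\kappa$. By Liouville's theorem it equals $I$. Thus $\mu_2'=\mu_1'C$, and (4.1) gives $Q_1'=Q_2'$.

*Step 2: $\mathbf U(0)$ is connected to each weak limit point of $\mathbf u_j'$.* Take $\xi_0=0$ in (2.10). The lattice Jost matrices satisfy

$$p(\widetilde\mu-\mu)=k(J\mu-\widetilde\mu J)+(aI+W)\mu.$$

By Remark 3 they are uniformly bounded and holomorphic in $k$. By the Cauchy–Schwarz inequality, their linear interpolants are uniformly $\frac12$-Hölder in $x$, locally uniformly in $k$. So along a subsequence $\mu_j$ and $\mu_j'$ converge locally uniformly in $(x,k)$.

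We have $\|a\|_1\to0$. The step functions $W_j,W_j'$ converge weakly to $Q,Q'$, as one sees by testing against band-limited Schwartz functions. Hence the limits satisfy (4.1).

By (2.14), $\varphi_j\to4k^3t$ locally uniformly. By (2.11) and (2.13), the matrices $H_j$ are locally uniformly bounded on $\mathbb C$. Vitali's theorem now gives the entire extension of (4.2) and its bound.

*Step 3: $\mathbf U(0)$ is connected to $\mathbf U(t)$.* The construction in Remark 3 also works on the line. Let $Z\in L^2$ be the off-diagonal solution of $Z_x-k[J,Z]=Q$, and put $\mu=(I+Z)\chi$. Then $\chi_x=k[J,\chi]+(I+Z)^{-1}QZ\chi$, and the last coefficient has $L^1$ norm $O(R^2/\eta)$. The same contraction gives the unique bounded solution of (4.1) that tends to $I$ at $+\infty$.

First let the solution be smooth. System (1.1) is the compatibility condition of $\psi_x=(kJ+Q)\psi$ and $\psi_t=\mathcal B\psi$, where

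$$\mathcal B=4k^3J+4k^2Q+2kJ(Q_x-Q^2)+Q_{xx}-2Q^3+[Q,Q_x].$$

Solve $D_t=\mathcal BD$ with $D|_{t=0}=I$. The matrix $D$ is entire of finite order in $k$, is bounded in $x$, and tends to $e^{4k^3tJ}$ as $x\to+\infty$. Compatibility gives $D_x=(kJ+Q(t))D-D(kJ+Q(0))$. By uniqueness of $\mu$, it follows that $D\mu(0)e^{-4k^3tJ}=\mu(t)$.

So (4.2) equals the entire function $De^{-4k^3tJ}$. The Phragmén–Lindelöf principle gives its bound for $\eta\le\kappa$, with a constant depending only on $R$ and $T$. For a general solution, pass to the limit in smooth approximations as in Step 2.

The three steps show that $\mathbf U(t)$ is the only weak limit point. ∎

### 4.2. The local equations

Harrop-Griffiths, Killip and Vişan [14, Theorem 1.1] proved that, for both signs and every $s>-1/2$, the solution map of the local cmKdV equation extends from Schwartz space to a jointly continuous map $\mathbb R\times H^s\to H^s$. Thus each $U_0\in L^2$ defines a global solution $U$ in our sense, and $\|U(t)\|=\|U_0\|$.

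**Theorem 2.** *Let $\sigma=1$, $\delta=\pm1$, and let $u_j^0\to U_0$ in $L^2$. For large $j$, equations (1.2) have a unique admissible solution on $\mathbb Z^2$ with initial row $u_j^0$. For every $T>0$,*

$$\max_{|m\tau_j|\le T}\|u_j^m-U(m\tau_j)\|_{L^2}\longrightarrow0.$$

*Proof.* Existence and uniqueness follow from Theorem 1. Suppose that $m_j\tau_j\to t$. Proposition 5 gives $u_j^{m_j}\rightharpoonup U(t)$, and (3.1) gives $\|u_j^{m_j}\|\to\|U_0\|=\|U(t)\|$. So the convergence is strong. Since $[-T,T]$ is compact and $U$ is continuous, it is uniform. ∎

### 4.3. The nonlocal and unreduced equations

**Theorem 3.** *Let $\mathbf U\in C([-T,T];H^{1/4})$ be a solution of (1.1), and let $\mathbf u_j^0\to\mathbf U(0)$ in $H^{1/4}$. For large $j$, the discrete AKNS systems have a unique admissible solution on $|m\tau_j|\le T$ with initial row $\mathbf u_j^0$, and*

$$\max_{|m\tau_j|\le T}\|\mathbf u_j^m-\mathbf U(m\tau_j)\|_{H^{1/4}}\longrightarrow0.$$

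*In particular, this holds for the nonlocal discrete cmKdV equations, where $v=\delta u^*_{-1}$, and for the real nonlocal reduction $v=\delta u_{-1}$.*

**Remark 4.** The contraction argument of Kenig, Ponce and Vega [19] is written for the real mKdV equation. It rests on trilinear estimates for $F_1F_2\partial_xF_3$, so it also supplies such a solution of (1.1), for a short time, for every $H^{1/4}$ datum. Our proofs do not use this fact, and they do not require $T$ to be small.

The quantity $\mathcal M$ no longer controls the norm, and we replace it by a contour identity. For $\omega\in\mathbb R$ and a fixed $0<\eta\le\kappa$, put

$$\phi_\omega(k)=\exp\big(-(k-i\omega)^4/\eta^4\big).$$

Let $\Gamma$ be the positively oriented boundary of the strip $|\operatorname{Re}k|<\eta$, parametrized by $k=i\omega+\eta(\pm1+i\theta)$. On $\Gamma$ we have $|\phi_\omega|\lesssim e^{-\theta^4/2}$. By (2.13) and Cauchy's theorem, $\int_\Gamma\phi_\omega H^o\,dk=0$. By (2.6) and Cauchy's formula, therefore,

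$$e^{-(\Xi-\omega)^4/\eta^4}\,\mathbf u'=\frac1{2\pi i}\int_\Gamma\phi_\omega(k)\,(H^o-Z')\,dk. \tag{4.3}$$

We use this identity twice: to exclude loss of mass at spatial infinity, and to exclude loss at high frequencies.

**Proposition 6 (Bounded frequencies).** *In situation (S), $1_{|\zeta|\le N}(\mathbf u_j'-\mathbf U(t))\to0$ in $L^2$ for every $N$.*

*Proof.* Put $\mathbf e_j=\mathbf u_j'-1_{|\zeta|\le\pi p_j}\mathbf U(t)$. By Proposition 5, $\mathbf e_j\rightharpoonup0$. Pass to a subsequence along which the spectral measures of $\Xi$ for the vectors $\mathbf e_j$ converge vaguely to a finite measure $\varpi$ on $\mathbb R$. It suffices to show that $\varpi=0$.

For a bounded sequence $F=(F_j)$ of rows, define the seminorm

$$[F]=\lim_{X\to\infty}\limsup_{j\to\infty}\|1_{|x|>X}F_j\|,$$

where the cutoff acts on lattice points. It vanishes if $F_j$ converges in $L^2(\mathbb R)$, as one sees by approximating the limit by band-limited Schwartz functions.

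Let $\psi\in C_0(\mathbb R)$. Then $\psi(\Xi)\mathbf e_j\to0$ in norm on bounded sets of $x$. Indeed, one may assume that $\psi$ has compact support, and a weakly null sequence with bounded frequencies tends to zero locally uniformly. Consequently

$$[\psi(\Xi)\mathbf u^0]=0,\qquad[\psi(\Xi)\mathbf u']^2=\int|\psi|^2\,d\varpi. \tag{4.4}$$

Take $\xi_0=0$ and $\eta=\kappa$, and fix $k\in\Gamma$. In (2.9) we now have $b=0$ and $\|K\|\|d\|\lesssim\epsilon_*$. The kernel $K$ decays exponentially in $x$, uniformly for large $j$, and

$$\|1_{|x|>2X}K*(dF)\|\le\|K\|\|d\|\|1_{|x|>X}F\|+\|1_{|x|>X}K\|\|d\|\|F\|.$$

Hence (2.9) gives $[\mu^o-Z]\lesssim\epsilon_*[Z]$ on both rows. On the initial row, $[Z]=0$ by (4.4). So (2.15) yields $[H^o-Z']\lesssim\epsilon_*[Z']$.

Apply the seminorm to (4.3). It may be moved inside the integral by Minkowski's inequality and Fatou's lemma, because (2.13) provides an integrable majorant. By (4.4) and the Cauchy–Schwarz inequality,

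$$\int e^{-2(\lambda-\omega)^4/\kappa^4}d\varpi(\lambda)\lesssim\epsilon_*^2\iint\frac{\kappa^2e^{-\theta^2}}{\kappa^2+(\omega+\kappa\theta-\lambda)^2}\,d\varpi(\lambda)\,d\theta.$$

Integrating over $\omega\in\mathbb R$ gives $\varpi(\mathbb R)\lesssim\epsilon_*^2\varpi(\mathbb R)$. Since $\epsilon_*$ is small, $\varpi=0$. ∎

To measure high frequencies, put

$$\mathfrak h(F)=\lim_{N\to\infty}\limsup_{j\to\infty}\|1_{|\zeta|>N}F_j\|_{H^{1/4}}.$$

The value is unchanged if $\zeta$ is replaced by $\Xi$ in the cutoff.

**Proposition 7 (High frequencies).** *There is an absolute constant $\epsilon_0>0$ such that, in situation (S), $\mathfrak h(\mathbf u^0)=0$ and $\mathfrak h(\mathbf u')\le\epsilon_0$ imply $\mathfrak h(\mathbf u')=0$.*

*Proof.* Take $N_0$ large and then $j$ large. The following estimates are uniform in dyadic $N\ge N_0$. Let

$$\eta=\min(N,p)^{-1/2},\qquad N\le|\omega|\le2N,\qquad\xi_0=\omega.$$

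*The part of $\Gamma$ with $|\xi-\omega|\le N/2$.* Here $N/2\le|\xi|\le5N/2$. On each of the two rows take $\mathbf u_1=1_{|\Xi|\le N/4}\mathbf u$. By (2.6) and Bernstein's inequality,

$$\|Z_1\|\lesssim R/N,\qquad\|Z_1\|_\infty\lesssim RN^{-1/2}.$$

On the spectrum of $\mathbf u_2$ we have $|\zeta|\gtrsim\min(N,p)$, and so

$$\eta^{-1/2}\|\mathbf u_2\|\lesssim\|\mathbf u_2\|_{H^{1/4}}\le2\epsilon_0.$$

This is where the exponent $1/4$ is needed. The other terms in (2.7) are $O(R^2(p^{-1/4}+N^{-1/4}))$. Thus Proposition 3 applies with $\epsilon\lesssim\epsilon_0$, and on both rows

$$\|\mu^o-Z\|\lesssim\epsilon_0\|Z\|+R^2N^{-3/4}.$$

We also have $|k^2+\omega^2|\lesssim N\eta(1+|\theta|)$ and $N/(1+N^2/p^2)\le\eta^{-2}$. So (2.12) gives $|\operatorname{Re}\varphi|\le C_T(1+|\theta|)$. By (2.15),

$$\|H^o-Z'\|\lesssim\epsilon_0\|Z'\|+e^{2C_T(1+|\theta|)}\big(\|Z\|+R^2N^{-3/4}\big).$$

*The rest of $\Gamma$.* Here $|\theta|\ge N/2$ and $|\xi|+|\omega|\lesssim|\theta|$. By (2.13) and $\|Z'\|\le R/\eta$, the integrand of (4.3) has norm at most $\exp(-\theta^4/2+C_{R,T}\theta^2)$. Its integral is at most $C_{R,T}\eta/N$.

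*Summation.* Take norms in (4.3), square, apply the Cauchy–Schwarz inequality in $\theta$, and integrate over $N\le|\omega|\le2N$. After division by $\eta^2$ we obtain

$$\eta^{-1}\|1_{N\le|\Xi|\le2N}\mathbf u'\|^2\lesssim\sum_\pm\int_{N/2\le|\xi|\le5N/2}\big(\epsilon_0^2\|Z'\|^2+C_T\|Z\|^2\big)\,d\xi+C_{R,T}N^{-1/2},$$

where $Z$ and $Z'$ are evaluated at $k=\pm\eta+i\xi$. By (2.6) and the spectral theorem, on either row

$$\int_{N/2\le|\xi|\le5N/2}\|Z\|^2\,d\xi\lesssim\eta^{-1}\|1_{N/4\le|\Xi|\le4N}\mathbf u\|^2+R^2/N.$$

On these frequency ranges $\eta^{-1}$ is comparable to $(1+\zeta^2)^{1/4}$. Summing over dyadic $N\ge N_0$ therefore gives

$$\|1_{|\Xi|\ge N_0}\mathbf u'\|_{H^{1/4}}^2\lesssim\epsilon_0^2\|1_{|\Xi|\ge N_0/4}\mathbf u'\|^2_{H^{1/4}}+C_T\|1_{|\Xi|\ge N_0/4}\mathbf u^0\|^2_{H^{1/4}}+C_{R,T}N_0^{-1/2}.$$

Let $j\to\infty$ and then $N_0\to\infty$. This gives $\mathfrak h(\mathbf u')^2\lesssim\epsilon_0^2\mathfrak h(\mathbf u')^2$, so $\mathfrak h(\mathbf u')=0$ if $\epsilon_0$ is small. ∎

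*Proof of Theorem 3.* Fix $0<\epsilon\le\epsilon_0$. Starting from $m=0$, apply Proposition 1 in both directions for as long as

$$\|\mathbf u_j^m-\mathbf U(m\tau_j)\|_{H^{1/4}}\le\epsilon. \tag{4.5}$$

All rows so produced, including the first one that violates (4.5), have norm at most some $R$ independent of $j$. They are therefore admissible for large $j$.

Suppose that for infinitely many $j$ there is a first violation at a row $m_j$ with $|m_j\tau_j|\le T$. Pass to a subsequence with $m_j\tau_j\to t$ and, say, $m_j>0$. We are then in situation (S), and $\mathfrak h(\mathbf u^0)=0$.

The orbit of $\mathbf U$ is compact in $H^{1/4}$, so (4.5) gives $\mathfrak h\le\epsilon$ for the rows $m_j-1$. By (2.4), also $\mathfrak h(\mathbf u')\le\epsilon$. Propositions 6 and 7 now give $\mathbf u_j'\to\mathbf U(t)$ in $H^{1/4}$. This contradicts the violation of (4.5).

Thus, for large $j$, the solution exists and satisfies (4.5) on all of $|m\tau_j|\le T$. Since $\epsilon$ is arbitrary, the convergence follows. The reductions are preserved by Theorem 1(i). ∎

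### 4.4. Sharpness of the exponent

**Theorem 4.** *Let $\sigma=-1$ and $\delta=\pm1$. For any sequences $p_j,q_j$ as above, there are real rows $u_j^0$ and integers $m_j\ge0$ with $m_j\tau_j\to0$ such that the admissible solution of (1.2) exists for $|m|\le m_j$ and*

$$\|u_j^0\|_{H^s}\to0\quad\text{for every }s<\tfrac14,\qquad\max_{|m|\le m_j}\|u_j^m\|_{L^2}\to\infty.$$

By uniqueness, no solutions with these data stay bounded in $L^2$ on a fixed interval $[-T,T]$. So Theorem 3 fails below $H^{1/4}$ even for $\mathbf U=0$. The proof combines the high-frequency scaling of breathers in [20] with blow-up of nonlocal solitons, as used by Genoud [21].

*Proof.* Put $\rho_a=c_ae^{-2k_ax-8k_a^3t}$ and $\varrho_b=d_be^{-2l_bx-8l_b^3t}$ for $a,b=1,2$. The standard two-soliton solution of (1.1) (see [4]) is $U=\mathsf g/\mathsf f$, $V=\mathsf h/\mathsf f$, where

$$\mathsf f=1+\sum_{a,b}\frac{\rho_a\varrho_b}{(k_a+l_b)^2}+\frac{(k_1-k_2)^2(l_1-l_2)^2}{\prod_{a,b}(k_a+l_b)^2}\rho_1\rho_2\varrho_1\varrho_2,$$

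$$\mathsf g=\rho_1+\rho_2+\sum_b\frac{(k_1-k_2)^2\rho_1\rho_2\varrho_b}{(k_1+l_b)^2(k_2+l_b)^2},$$

and $\mathsf h$ is obtained from $\mathsf g$ by exchanging $(k,\rho)$ and $(l,\varrho)$. It satisfies $4UV=(\log\mathsf f)_{xx}$.

For large $N$ choose

$$\lambda=N^{-1/2}\log N,\qquad k_{1,2}=\lambda\pm iN,\qquad l_{1,2}=2\lambda\pm iN,\qquad\gamma=\frac{3\lambda}{2N}.$$

Set $c_1=d_1=c:=3\lambda\sqrt\delta\,(1-i\gamma)$ and $c_2=d_2=c^*$. Define real linear functions of $(x,t)$ by

$$X+i\Theta=-2k_1x-8k_1^3t,\qquad Y+i\Phi=-2l_1x-8l_1^3t.$$

Substitution gives $\mathsf f=2e^{X+Y}\Omega$, with

$$\Omega=\cosh(X+Y)+(1+\gamma^2)\cos(72N\lambda^2t)-\delta\gamma^2\cos(\Theta+\Phi),$$

$$U=\frac{\operatorname{Re}\big[c(e^{-Y+i\Theta}+\delta e^{X-i\Phi})\big]}\Omega,\qquad V=\frac{\operatorname{Re}\big[c(e^{-X+i\Phi}+\delta e^{Y-i\Theta})\big]}\Omega.$$

Thus $U$ is real and $V=\delta U_{-1}$, so $U$ solves the nonlocal cmKdV equation.

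At $t=0$ we have $\Omega\ge\cosh6\lambda x$, and hence $|U|+N^{-1}|U_x|\lesssim\lambda e^{-2\lambda|x|}$. By interpolation,

$$\|U(0)\|_{H^s}\lesssim N^{s-1/4}(\log N)^{1/2}\qquad(0\le s\le1). \tag{4.6}$$

At $t=\pi/(72\log^2N)$ we have $\Omega\le0$ at the point where $X+Y=0$. So there is a first time $0<t_0\le\pi/(72\log^2N)$ at which $\Omega$ has a real zero. Since $\Omega(-x,-t)=\Omega(x,t)$, the solution is of Schwartz class for $|t|<t_0$.

At $t=t_0$ the function $4UV=(\log\Omega)_{xx}$ has a real double pole. By Fatou's lemma,

$$\|U(t)\|\,\|U(-t)\|\ge\int|UV|\,dx\longrightarrow\infty\qquad(t\uparrow t_0).$$

Choose $0<t_N<t_0$ with $\max_{|t|\le t_N}\|U(t)\|>N$.

For fixed $N$, apply Theorem 3 on $[-t_N,t_N]$ to the data $1_{|\zeta|\le\pi p_j}U(0)$. For all sufficiently large $j$, the lattice solution exists for $|m\tau_j|\le t_N$ and has a row of norm greater than $N$. Now let $N=N(j)\to\infty$ slowly enough, and use (4.6). ∎

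## 5. Conclusion

The discrete cmKdV equations of [6] can be solved for general initial rows, and their formal full continuum limit is a true limit of solutions. For the local equations, square integrability of the data suffices for all times. For the nonlocal equations, convergence holds in $H^{1/4}$ on every compact interval before the continuous solution breaks down, and it fails in every larger Sobolev space $H^s$.

The proofs use compactness and give no rate of convergence. We have not treated the semi-discrete limit with $q$ fixed, and we do not claim that $L^2$ is optimal in the local case.
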